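# Hörmander's condition implies cutoff for small random perturbations of dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a flow with a linearly stable equilibrium, perturbed by a small noise that may be degenerate and multiplicative. We assume that the invariant measures concentrate at the equilibrium and that Hörmander's bracket condition holds at that one point. We prove total variation cutoff, with a bounded window, from every other point of the basin of attraction. For almost every starting point, the cutoff time is given to leading order by a formula involving the linearised drift and the Lie brackets. The limiting equilibrium and the cutoff profile are in general not Gaussian. When the linearisation is controllable, we recover and strengthen the theorems of Barrera–Jara and Lee–Ramil–Seo.

## 1. Introduction

Consider the Stratonovich equation in $\mathbb R^d$
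$$dX_t=V_0(X_t)\,dt+\sqrt\varepsilon\sum_{i=1}^mV_i(X_t)\circ dB^i_t,\qquad X_0=x. \tag{1}$$
We assume throughout:

**(A1)** $V_0(0)=0$, and every eigenvalue of $A=DV_0(0)$ has negative real part.

**(A2)** For small $\varepsilon$ the process does not explode and has an invariant probability measure $\mu_\varepsilon$. As $\varepsilon\to0$, $\mu_\varepsilon$ converges weakly to the point mass at $0$.

Let $\varphi_t$ be the flow of $V_0$ and $\mathcal B$ the basin of attraction of $0$. The distance
$$d_\varepsilon(t,x)=\|\mathrm{Law}(X_t)-\mu_\varepsilon\|_{TV}\in[0,1]$$
is nonincreasing in $t$. There is *cutoff at $t_\varepsilon\to\infty$ with bounded window* if
$$\lim_{s\to\infty}\liminf_{\varepsilon\to0}d_\varepsilon(t_\varepsilon-s,x)=1,\qquad \lim_{s\to\infty}\limsup_{\varepsilon\to0}d_\varepsilon(t_\varepsilon+s,x)=0 .$$

**Previous results.** Barrera and Jara [5] proved such a cutoff for $dX=-F(X)dt+\sqrt\varepsilon\,dB$. They assume $F\in C^2$, the global bound $\langle v,DF(y)v\rangle\ge c|v|^2$, and a growth condition. They also showed that, inside the window, $d_\varepsilon$ is asymptotically a distance between two Gaussian laws.

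Lee, Ramil and Seo [14] treated one degenerate model, the underdamped Langevin dynamics, under a global condition on the force. They point to more general non-elliptic diffusions as a further direction.

There are related results in other settings. Barrera, Högele and Pardo [4] treat layered stable noise. Barbour, Brightwell and Luczak [2] prove cutoff from the basin of a stable equilibrium for density dependent jump processes. Curvature criteria such as [18] apply to log-concave targets. For degenerate equilibria, cutoff can fail [3].

The results of [5, 14] rest on a nondegenerate Gaussian approximation. Such an approximation exists only if the vectors $A^kV_i(0)$, $k\ge0$, $i\ge1$, span $\mathbb R^d$ (the *Kalman condition*). It is unavailable when the noise reaches some directions only through the nonlinearity, as in fluid models forced on a few modes.

**What is new.**

- Theorem 1 proves cutoff under Hörmander's condition at $0$, with no global hypothesis beyond (A2). It also gives a new formula for the cutoff time.
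- Theorem 2 identifies the limiting equilibrium and the profile, which are non-Gaussian in general.
- Theorem 3 treats the Kalman case with $C^1$ coefficients, uniformly in time and in the starting point. It contains the cutoff theorems of [5] and [14].

For example, take the Lorenz-96 model on $d\ge5$ sites with no deterministic forcing. With noise on every site, it has cutoff at $\frac12\log\frac1\varepsilon$. With noise on two adjacent sites, we show that the cutoff is at $\frac12(F_{d-1}+1)\log\frac1\varepsilon$ for almost every $x$, where $F_n$ is the $n$-th Fibonacci number.

## 2. Results

### 2.1 Cutoff

Let the $V_i$ be smooth. The *weight* of an iterated Lie bracket of $V_0,\dots,V_m$ is the number of its entries with nonzero index. The fields themselves count as brackets. Let $\mathfrak g_l$ be the real span of the brackets of weight at most $l$, and put
$$E_l=\{U(0):U\in\mathfrak g_l\}.$$
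Then $E_0=\{0\}$, and $E_1$ is the span in the Kalman condition. Hörmander's condition at $0$ reads:

**(H)** $E_r=\mathbb R^d$ for some $r$, which we take minimal.

Since $[V_0,U](0)=-AU(0)$, each $E_l$ is $A$-invariant. Let $A_l$ be the map induced by $A$ on $E_l/E_{l-1}$. Let $\lambda_l>0$ be the smallest real part of an eigenvalue of $-A_l$, with $\lambda_l=\infty$ if $E_l=E_{l-1}$. Put
$$\theta_0=\min_{l\ge1}\frac{\lambda_l}{l},\qquad \theta_*=\min_{l\ge2}\frac{\lambda_l}{l-1}.$$
Thus $0<\theta_0<\theta_*\le\infty$.

**Theorem 1.** *Assume (A1), (A2) and (H).*

*(a) For every $x\in\mathcal B\setminus\{0\}$ there are $\kappa(x)>0$ and $\kappa'(x)\ge0$ such that there is cutoff with bounded window at*
$$t_\varepsilon=\kappa(x)\log\tfrac1\varepsilon+\kappa'(x)\log\log\tfrac1\varepsilon .$$

*(b) For every such $x$,*
$$\kappa(x)\le\max_l\frac{l}{2\lambda_l},$$
*with equality for Lebesgue-almost every $x\in\mathcal B$.*

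*(c) The window is uniform on compact sets. Let $\tau_\varepsilon(x,\alpha)=\inf\{t:d_\varepsilon(t,x)\le\alpha\}$. For compact $K\subset\mathcal B$ and $0<\alpha<1/2$,*
$$\limsup_{\varepsilon\to0}\ \sup_{x\in K}\,[\tau_\varepsilon(x,\alpha)-\tau_\varepsilon(x,1-\alpha)]<\infty .$$

### 2.2 Equilibrium and profile

Give the coordinates weights $w_1\le\dots\le w_d$, where the value $l$ occurs $\dim(E_l/E_{l-1})$ times. Write $x^{(l)}$ for the block of coordinates of weight $l$, and put
$$(\delta_\eta x)^{(l)}=\eta^lx^{(l)},\qquad \rho(x)=\sum_l|x^{(l)}|^{1/l}.$$
A smooth function $f$ has *order at least $k$* if $\partial^\alpha f(0)=0$ whenever $w\cdot\alpha<k$. The coordinates are *adapted* if, for all $l$, $V_0^{(l)}$ has order at least $l$ and each $V_i^{(l)}$, $i\ge1$, has order at least $l-1$.

By Lemma 4 below, this can be arranged by a diffeomorphism of $\mathbb R^d$ fixing $0$. Such a change does not affect Theorem 1, so we work in adapted coordinates. Set
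$$\eta=\sqrt\varepsilon,\qquad Y_t=\delta_{1/\eta}X_t .$$

**The limit diffusion.** Let $\hat V_0^{(l)}$ and $\hat V_i^{(l)}$ be the parts of weighted degree $l$ and $l-1$, respectively, of the Taylor series of $V_0^{(l)}$ and $V_i^{(l)}$. In Itô form, the equation $d\hat Y=\hat V_0(\hat Y)dt+\sum_i\hat V_i(\hat Y)\circ dB^i$ is
$$d\hat Y^{(l)}=\big[A_l\hat Y^{(l)}+Q_l(\hat Y)+\hat W^{(l)}(\hat Y)\big]dt+\sum_i\hat V_i^{(l)}(\hat Y)\,dB^i. \tag{2}$$
Here $Q_l$, $\hat V_i^{(l)}$ and $\hat W^{(l)}$ are polynomials in the blocks below $l$, homogeneous of weighted degrees $l$, $l-1$ and $l-2$. The system can be solved block by block. Hence it does not explode, and the flow $\hat\varphi_s$ of $\hat V_0$ exists for all $s\in\mathbb R$.

Call $y$ *slow* if $y_s=\hat\varphi_sy$ satisfies $\rho(y_s)\le Ce^{-\vartheta s}$ for all $s\le0$, for some $\vartheta\in(0,\theta_*)$. For slow $y$ and a two-sided Brownian motion, define recursively in $l$
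$$\Xi_s^{(l)}=\int_{-\infty}^se^{(s-u)A_l}\Big\{\big[Q_l(y_u+\Xi_u)-Q_l(y_u)+\hat W^{(l)}(y_u+\Xi_u)\big]du+\sum_i\hat V_i^{(l)}(y_u+\Xi_u)\,dB^i_u\Big\}. \tag{3}$$
Put $\nu_y=\mathrm{Law}(y+\Xi_0)$ and $\pi=\nu_0$. We will see that the integrals converge and that $\pi$ is the unique invariant law of (2).

**Regular points.** For $x\in\mathcal B\setminus\{0\}$ we will show that, as $t\to\infty$,
$$\rho(\varphi_tx)\asymp t^{\beta(x)}e^{-\theta(x)t},\qquad \beta(x)\ge0,\quad\theta(x)\ge\theta_0. \tag{4}$$
Call $x$ *regular* if $\theta(x)<\theta_*$. Almost every $x$ is regular. If $r=1$, every $x$ is.

Finally, let $\sum_k\eta^k\xi_k(t)$ be the formal expansion of $X_t$ in powers of $\eta$, so that $\xi_0(t)=\varphi_tx$. Define
$$Z_t^{(l)}=\sum_{k=0}^l\eta^{k-l}\xi_k^{(l)}(t).$$

**Theorem 2.** *Assume (A1), (A2) and (H).*

*(a) The image $\pi_\eta$ of $\mu_\varepsilon$ under $\delta_{1/\eta}$ converges to $\pi$ in total variation.*

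*(b) Let $x$ be regular. Then $\kappa(x)=1/(2\theta(x))$ and $\kappa'(x)=\beta(x)/\theta(x)$. For each $s\in\mathbb R$, the points $\delta_{1/\eta}\varphi_{t_\varepsilon+s}x$ stay bounded. If they converge to $y$ along a sequence $\varepsilon\to0$, then $y$ is slow, and along that sequence*
$$d_\varepsilon(t_\varepsilon+s,x)\to\|\nu_y-\pi\|_{TV}.$$
*If $A$ has real spectrum, these points converge as $\varepsilon\to0$, so there is a limit profile.*

*(c) For every $x\in\mathcal B\setminus\{0\}$, regular or not, and every $s\in\mathbb R$,*
$$d_\varepsilon(t_\varepsilon+s,x)-\|\mathrm{Law}(Z_{t_\varepsilon+s})-\pi\|_{TV}\to0.$$

At non-regular points we do not claim that a limit profile exists. Section 8 shows that the formulas for $\kappa,\kappa'$ in (b) can fail as soon as $\theta(x)=\theta_*$.

### 2.3 The Kalman case

The Itô form of (1) is
$$dX_t=(V_0+\eta^2W)(X_t)\,dt+\eta\sum_iV_i(X_t)\,dB_t^i, \tag{5}$$
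with $W=\frac12\sum_{i\ge1}DV_i\,V_i$. In the next theorem $W$ is arbitrary.

**Theorem 3.** *Consider (5) with $V_0,\dots,V_m,W$ of class $C^1$. Assume (A1), (A2) and the Kalman condition. Let $\Sigma$ solve $A\Sigma+\Sigma A^\top=-\sum_{i\ge1}V_i(0)V_i(0)^\top$. Then for every compact $K\subset\mathcal B\setminus\{0\}$,*
$$\lim_{\varepsilon\to0}\ \sup_{x\in K}\ \sup_{t\ge0}\ \left|d_\varepsilon(t,x)-\operatorname{erf}\Big(\frac{|\Sigma^{-1/2}\varphi_tx|}{\sqrt{8\varepsilon}}\Big)\right|=0 .$$

The hypotheses of [5] give (A1) and $\int|x|^2d\mu_\varepsilon=O(\varepsilon)$, hence (A2). Inserting the asymptotics of $\varphi_tx$ from [5, Lemma 2.1] into Theorem 3 gives the main theorem of that paper.

**On the hypotheses.** The concentration in (A2) is necessary for Theorem 1(a), because $X_{t_\varepsilon+s}\to0$ in probability. If $\mathcal B=\mathbb R^d$, it is equivalent to tightness as $\varepsilon\to0$, since weak limits of $\mu_\varepsilon$ are invariant under the flow.

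For analytic fields, (H) is necessary for convergence in total variation from all of $\mathcal B$. If (H) fails, Nagano's theorem [15] gives an integral manifold through $0$ of dimension less than $d$. The diffusion can neither leave nor enter it. Hence $d_\varepsilon(t,0)+d_\varepsilon(t,x)\ge1$ for almost every $x$ and all $t$.

### 2.4 Method and cited tools

The proof has three steps. First, a smoothing lemma shows that the process mixes within bounded time once $Y_t$ is tight. Second, $Y_t$ is close to a Wiener polynomial of bounded degree, so it escapes to infinity in probability whenever the second moment of that polynomial diverges. Third, a finite linear system for the moments locates the transition between these two regimes.

Adapted coordinates come from control theory and sub-Riemannian geometry [6, 7]. Related rescalings are used for short-time asymptotics in [10, 12]. The expansion in $\eta$ is classical on bounded time intervals [11]. Using a final stretch of time to obtain total variation estimates follows [5].

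Let $\mathcal P_k$ be the sum of the Wiener chaoses of order at most $k$. Besides standard stochastic and Malliavin calculus [13, 17], we use three results.

- **(T1)** (Carbery–Wright [9]; see [16] for the passage to Wiener chaos.) If $0\ne F\in\mathcal P_k$, $k\ge1$, then $\mathbb P(|F|\le a\|F\|_2)\le C_ka^{1/k}$ for all $a>0$.
- **(T2)** (Aleksandrova–Bogachev–Pilipenko [1]; also [8, §9.6].) Suppose $F_n\to F$ in $\mathbb D^{1,p}(\mathbb R^d)$ for all $p<\infty$, and the Malliavin matrix of $F$ is a.s. invertible. Then the laws converge in total variation.
- **(T3)** (Malliavin; see [17, §2.3].) Suppose an SDE has smooth compactly supported coefficients, and its brackets of positive weight span $\mathbb R^d$ at the starting point. Then the Malliavin matrix of the solution at any positive time is a.s. invertible.

We call the setting of Theorem 3 the *$C^1$ case*. There we set $r=1$ and $w_j=1$ and keep the original coordinates. Equation (2) is then $d\hat Y=A\hat Ydt+\sum_iV_i(0)dB^i$, every $y$ is slow, and $\nu_y=\mathcal N(y,\Sigma)$.

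## 3. Adapted coordinates

The following construction is classical. We include the proof because the drift has weight zero here.

**Lemma 4.** *Under (A1) and (H), there is a smooth diffeomorphism of $\mathbb R^d$, fixing $0$, after which the coordinates are adapted.*

*Proof.* Choose brackets $U_j$ of weight $w_j$ such that $\{U_j(0):w_j\le l\}$ is a basis of $E_l$ for every $l$. The map
$$\Phi(z)=e^{z_dU_d}\circ\dots\circ e^{z_1U_1}(0)$$
is a local diffeomorphism. It satisfies $\partial^\alpha(f\circ\Phi)(0)=U^\alpha f(0)$, where $U^\alpha=U_1^{\alpha_1}\cdots U_d^{\alpha_d}$.

Let $S_i\in\mathfrak g_{k_i}$. We claim that $f\mapsto S_1\cdots S_nf(0)$ is a linear combination of the functionals $f\mapsto U^\alpha f(0)$ with $w\cdot\alpha\le\sum k_i$.

Use induction on $n$. Swapping two neighbouring factors changes the product by a shorter product of the same total weight, so we may reorder factors freely. Write each $S_i$ as a combination of the $U_j$ with $w_j\le k_i$, plus an element of $\mathfrak g_{k_i}$ vanishing at $0$, and expand. A product containing a vanishing factor gives $0$ once that factor is moved to the left. Every other product can be reordered to some $U^\alpha$. This proves the claim.

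So, in the chart $z=\Phi^{-1}$, a function $f$ has order at least $k$ exactly when $S_1\cdots S_nf(0)=0$ for all products of total weight less than $k$, including the empty product. Hence $V_0$ does not lower orders, and each $V_i$ lowers them by at most one. Applying this to $f=z_j$ shows that the chart is adapted.

Finally, choose linear coordinates with $Dz(0)=I$. Let $\chi$ be smooth, compactly supported and equal to $1$ on the unit ball. For small $a$, the map $x\mapsto x+\chi(x/a)(z(x)-x)$ is a global diffeomorphism that equals $z$ near $0$. ∎

Suppose $f$ has order at least $k\ge0$. By Taylor's formula, $|f|\le C\rho^k$ on bounded sets. Also, $\eta^{-k}f\circ\delta_\eta$ converges in $C^\infty_{loc}$ to the part of the Taylor series of weighted degree $k$. The derivative $\partial_jf$ has order at least $k-w_j$, so $W^{(l)}$ has order at least $l-2$.

It follows that **the Itô coefficients of $Y$ converge in $C^1_{loc}$ to those of (2)**, and that $\delta_{1/\eta}V_0\circ\delta_\eta\to\hat V_0$ in $C^1_{loc}$. In the $C^1$ case both statements are immediate.

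Moreover, **(2) satisfies the bracket condition of (T3) at every point.** Indeed, the $k$-th block of a bracket of weight $l$ has order at least $k-l$. Thus $E_l\subset\operatorname{span}\{e_j:w_j\le l\}$, with equality by dimension. The bracket of the hatted fields corresponding to $U_j$ is
$$\hat U_j=\lim_{\eta\to0}\eta^{w_j}\delta_{1/\eta}U_j\circ\delta_\eta .$$
Its blocks below $w_j$ vanish, and its block $w_j$ is the constant $U_j(0)^{(w_j)}$. So $(\hat U_1,\dots,\hat U_d)$ is block triangular with constant invertible diagonal blocks. In the $C^1$ case the bracket condition is the Kalman condition.

## 4. The limit diffusion

This section also covers the $C^1$ case. Let $P^\eta_s$ be the transition kernel of $Y$, and $P^0_s=\hat P_s$ that of (2). Weak convergence is denoted by $\Rightarrow$.

**Lemma 5.** *Let $0\le\eta_n\to0$, $s>0$, and $\sigma_n\Rightarrow\sigma$ be probability measures. Then $\sigma_nP_s^{\eta_n}\to\sigma\hat P_s$ in total variation. Moreover, $(\sigma_nP^{\eta_n}_{s_n})$ is tight for any $s_n\in[0,s]$.*

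*Proof.* By Skorokhod's representation and dominated convergence, it suffices to treat deterministic starting points $y_n\to y$.

Take $M>|y|+1$. Multiply all Itô coefficients by one smooth compactly supported function equal to $1$ on the ball of radius $M$. The truncated coefficients converge uniformly, together with their first derivatives. By Gronwall's lemma, the truncated solutions converge in every $L^p$, uniformly on $[0,s]$.

Their Malliavin derivatives solve linear equations whose coefficients and initial values are uniformly bounded and converge in probability. So these also converge in every $L^p$. By (T3) and (T2), the truncated laws at time $s$ converge in total variation.

The probability that the $n$-th solution leaves the ball before time $s$ is at most
$$\mathbb P\Big(\sup_{u\le s}|\hat Y_u|\ge M-1\Big)+o(1).$$
Letting $M\to\infty$ proves both assertions. ∎

The proof also shows that the untruncated solutions converge in probability. By locality of the Malliavin derivative, the Malliavin matrix of $\hat Y_s$ is a.s. invertible.

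**Lemma 6.** *Let $y$ be slow, with exponent $\vartheta$. Then the integrals (3) converge in every $L^p$. Suppose random vectors $G_T$, given along a sequence $T\to\infty$, satisfy*
$$\|G_T^{(l)}-y_{-T}^{(l)}\|_p\le C_pe^{(l-1)\vartheta T}\quad\text{for all }l,p,T.$$
*Then $\mathrm{Law}(G_T)\hat P_T\Rightarrow\nu_y$.*

*Proof.* Since $\vartheta<\theta_*$, there is $\gamma>0$ such that
$$\|e^{uA_l}\|\le Ce^{-((l-1)\vartheta+2\gamma)u}\quad\text{for }u\ge0.$$
Put $h_s=e^{-\vartheta s}\ge1$ for $s\le0$. All bounds below hold in every $L^p$. Integrals are estimated by the Minkowski and Burkholder inequalities.

We have $y_s^{(k)}=O(h_s^k)$. Suppose $\Xi_s^{(k)}=O(h_s^{k-1})$ for $k<l$. By homogeneity and Hölder's inequality, the coefficients of $du$ and $dB^i_u$ inside the braces in (3) are $O(h_u^{l-1})$. Hence the integral converges and $\Xi_s^{(l)}=O(h_s^{l-1})$. By induction this holds for all $l$, and $y_s+\Xi_s$ solves (2).

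Now solve (2) on $[-T,0]$ with the same noise, starting from an independent copy of $G_T$. Let $\zeta_s$ be the difference between this solution and $y_s+\Xi_s$. We claim that
$$\zeta_s^{(l)}=O\big(h_s^{l-1}e^{-\gamma(s+T)}\big),\qquad -T\le s\le0 .$$
Suppose this holds for the blocks below $l$. Then the values of $Q_l$, $\hat W^{(l)}$ and $\hat V_i^{(l)}$ along the two solutions differ by $O(h_u^{l-1}e^{-\gamma(u+T)})$. Also $\zeta^{(l)}_{-T}=O(h_{-T}^{l-1})$. Variation of constants gives the claim for $l$. Taking $s=0$ finishes the proof. ∎

Taking $y=0$ and $G_T$ constant, and then integrating over the constant, gives $\sigma\hat P_T\Rightarrow\pi$ for every probability measure $\sigma$. By Lemma 5 with $\eta_n=0$, we get $\sigma\hat P_{T+s}\to\pi\hat P_s$ in total variation for each $s>0$. So $\pi$ is the unique invariant law of (2), and
$$\lim_{T\to\infty}\|\sigma\hat P_T-\pi\|_{TV}=0\quad\text{for every }\sigma. \tag{6}$$

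## 5. Expansion in the noise, uniformly in time

Fix a compact set $K\subset\mathcal B$. Constants are uniform in $x\in K$, $t\ge0$ and small $\eta$. The smallness threshold for $\eta$ may depend on the moment and the order of expansion considered.

Write $\varphi_t=\varphi_tx$ and $A(t)=DV_0(\varphi_t)$. Let $J_{t,s}$ be the propagator of $\dot v=A(t)v$. By (A1) and compactness, there is $\gamma>0$ with
$$|\varphi_t|\le Ce^{-\gamma t},\qquad \|J_{t,s}\|\le Ce^{-\gamma(t-s)}\quad(t\ge s\ge0). \tag{7}$$

**Lemma 7.** *There is a process $\tilde X$ that equals $X$ on $[0,1/\eta]$ with probability at least $1-C\eta$ and satisfies $\|\tilde X_t-\varphi_t\|_p\le C_p\eta$. This also holds in the $C^1$ case.*

*In the smooth case, $\xi_k(t)$ has coordinates in $\mathcal P_k$, $\|\xi_k(t)\|_p\le C_{k,p}$, and*
$$\Big\|\tilde X_t-\sum_{k<n}\eta^k\xi_k(t)\Big\|_p\le C_{n,p}\,\eta^n. \tag{8}$$

*Proof.* Put $S_t=\int_t^\infty J_{s,t}^\top J_{s,t}\,ds$. By (7) and the boundedness of $A(t)$,
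$$C^{-1}I\le S_t\le CI,\qquad \dot S_t+A(t)^\top S_t+S_tA(t)=-I.$$
With $\chi$ as in Lemma 4, define
$$N_t(u)=\chi(u/a)\,[V_0(\varphi_t+u)-V_0(\varphi_t)-A(t)u].$$
Since $DV_0$ is uniformly continuous on bounded sets, we can fix $a$ so small that $\|S_t\|\,\|DN_t\|_\infty\le1/4$ for all $t$. Set $\tilde X_t=\varphi_t+u_t$, where $u_0=0$ and
$$du=[A(t)u+N_t(u)]\,dt+\chi(u/a)\Big[\eta^2W(\varphi_t+u)\,dt+\eta\sum_iV_i(\varphi_t+u)\,dB^i\Big].$$
Then $\tilde X=X$ up to the first time $\tau$ at which $|u|=a$.

The drift of $q_t=\langle S_tu_t,u_t\rangle$ is at most $-\frac12|u_t|^2+C\eta^2$. Optional stopping gives $\mathbb P(\tau\le T)\le C\eta^2T$. For integers $p\ge1$, Itô's formula gives
$$\tfrac d{dt}\mathbb Eq_t^p\le-c\,\mathbb Eq_t^p+C_p\eta^2\,\mathbb Eq_t^{p-1}.$$
Hence $\mathbb Eq_t^p\le C_p\eta^{2p}$, which proves the first assertion.

In the smooth case $u$ is smooth in $\eta$. For $k\ge1$, the derivative $v=\partial_\eta^ku$ starts at $0$ and solves an equation of the form
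$$dv=\big[(A(t)+DN_t(u)+O(\eta^2))v+f_0\big]dt+\sum_i\big[O(\eta)v+f_i\big]dB^i.$$
The $O(\cdot)$ terms are matrices with deterministic bounds. Each $|f_i|$ is bounded by a fixed polynomial in the $|\partial^j_\eta u|$, $1\le j<k$.

By induction on $k$, all moments of the $f_i$ are bounded. For small $\eta$, Itô's formula and Young's inequality then give
$$\tfrac d{dt}\mathbb E\langle S_tv,v\rangle^p\le-c\,\mathbb E\langle S_tv,v\rangle^p+C .$$
So all moments of $v$ are bounded uniformly in $t$. Taylor's formula in $\eta$ gives (8). The Taylor coefficients are the $\xi_k$, because $\chi=1$ near $0$.

For $k\ge1$, these coefficients satisfy
$$\xi_k(t)=\int_0^tJ_{t,s}\Big(b_k(s)\,ds+\sum_i\sigma_{k,i}(s)\,dB^i_s\Big). \tag{9}$$
Here $b_k$ is the coefficient of $\eta^k$ in $(V_0+\eta^2W)(\sum_{j<k}\eta^j\xi_j)$, and $\sigma_{k,i}$ is the coefficient of $\eta^{k-1}$ in $V_i(\sum_{j<k}\eta^j\xi_j)$. By induction, $b_k\in\mathcal P_k$ and $\sigma_{k,i}\in\mathcal P_{k-1}$. Hence $\xi_k\in\mathcal P_k$. ∎

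Put
$$\tilde Y_t=\delta_{1/\eta}\tilde X_t,\qquad y^\eta_t=\delta_{1/\eta}\varphi_t,\qquad R_\eta(t,x)=\|\tilde Y_t\|_2,\qquad L=\log(1/\eta).$$
In the smooth case, (8) gives $\|\tilde Y_t-Z_t\|_p\le C_p\eta$.

**Lemma 8.** *Let $g_t>0$ be nonincreasing and $C^1$, with $\dot g_t/g_t\to-\vartheta$ and $0<\vartheta<\theta_*$. Suppose $\rho(\varphi_tx)\le Cg_t$ for all $x\in K$ and $t\ge0$. Then*
$$\|(\tilde Y_t-y_t^\eta)^{(l)}\|_p\le C_p(1+g_t/\eta)^{l-1}. \tag{10}$$

*Proof.* In the $C^1$ case this is Lemma 7, so consider the smooth case.

The $(l,l')$ block of $A(t)$ is $O(g_t^{l-l'})$ if $l'<l$. It is $A_l+O(g_t)$ if $l'=l$, and $O(1)$ if $l'>l$. Substitute $v^{(l)}=g_t^{l-1}\bar v^{(l)}$ in $\dot v=A(t)v$. The new coefficient matrix is the sum of a term tending to $0$ and a bounded block lower triangular matrix with constant diagonal blocks $A_l+(l-1)\vartheta I$.

These diagonal blocks are stable because $\vartheta<\theta_*$. Solving block by block shows that the triangular system is uniformly exponentially stable. By Gronwall's lemma, so is the perturbed system. Thus, for some $\gamma'>0$,
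$$\|J_{t,s}^{l,l'}\|\le Cg_t^{l-1}g_s^{1-l'}e^{-\gamma'(t-s)}. \tag{11}$$

We now show by induction on $k$ that $\|\xi_k^{(l)}(t)\|_p\le Cg_t^{l-k}$ for all $l$ and $p$. The case $k=0$ is the hypothesis.

If $f$ has order at least $n$, then $|\partial^\alpha f(\varphi_s)|\le Cg_s^{n-w\cdot\alpha}$. This remains true for negative exponents, since $g$ is bounded. By the induction hypothesis and Hölder's inequality, the coefficient of $\eta^i$ in $f(\sum_{j<k}\eta^j\xi_j(s))$ is therefore $O(g_s^{n-i})$ in every $L^p$.

Apply this to $V_0^{(l')}$, $V_i^{(l')}$ and $W^{(l')}$, whose orders are at least $l'$, $l'-1$ and $l'-2$. It shows that $b_k^{(l')}$ and $\sigma_{k,i}^{(l')}$ are $O(g_s^{l'-k})$. By (11), the $l$-th blocks of the integrands in (9) are bounded in $L^p$ by
$$Cg_t^{l-1}g_s^{1-k}e^{-\gamma'(t-s)}\le Cg_t^{l-k}e^{-\gamma'(t-s)} .$$
This completes the induction.

By (8), the left side of (10) is now at most $C\sum_{k=1}^{l-1}(g_t/\eta)^{l-k}+C$. ∎

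**Lemma 9.** *In the smooth case, for every $\vartheta\in(0,\theta_0)$ and all $x\in K$,*
$$\rho(\varphi_tx)\le Ce^{-\vartheta t}\ \text{ for }t\ge0,\qquad R_\eta(t,x)\le C\ \text{ for }t\ge L/\vartheta .$$
*In the $C^1$ case the same holds with $\vartheta=\gamma$.*

*Proof.* By (7), the first bound holds with $\vartheta=\gamma/r$. In the smooth case, suppose it holds for some $\vartheta$. Take $\vartheta'<\theta_0$ with $\vartheta'\le(1+1/r)\vartheta$. We have
$$\dot\varphi_t^{(l)}=A_l\varphi_t^{(l)}+Q_l(\varphi_t)+O(\rho(\varphi_t)^{l+1}).$$
The last term is $O(e^{-l\vartheta't})$, and $l\vartheta'<\lambda_l$. Induction on $l$ gives $\varphi_t^{(l)}=O(e^{-l\vartheta't})$. Finitely many such improvements reach any exponent below $\theta_0$.

The second bound follows from (10) with $g_t=e^{-\vartheta t}$. ∎

The next proposition reduces mixing to the size of $R_\eta$. It also holds in the $C^1$ case.

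**Proposition 10.** *We have $\pi_\eta\to\pi$ in total variation. Moreover, take any sequences $\eta\to0$, $x\in K$ and $0\le t\le1/\eta$.*

*(i) If $R_\eta(t,x)\to\infty$, then $|Y_t|\to\infty$ in probability and $d_\varepsilon(t,x)\to1$.*

*(ii) If $R_\eta(t,x)$ is bounded, then $Y_t$ is tight, and $d_\varepsilon(t+s,x)\to0$ for every sequence $s\to\infty$.*

*In particular, $Y_t$ is tight if and only if $R_\eta(t,x)$ is bounded.*

*Proof.* Apply Lemmas 7 and 9 to a closed ball in $\mathcal B$ centred at $0$. Its $\mu_\varepsilon$-measure tends to $1$ by (A2). Running the stationary process for time $L/\vartheta$ gives
$$\pi_\eta(|y|>M)\le C/M^2+o(1).$$
So $\pi_\eta$ is tight along any sequence $\eta\to0$. If $\pi_\eta\Rightarrow\sigma$ along a subsequence, Lemma 5 gives $\pi_\eta=\pi_\eta P_1^\eta\to\sigma\hat P_1$ in total variation. Hence $\sigma=\sigma\hat P_1$, and $\sigma=\pi$ by (6).

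(i) In the smooth case $\|Z_t\|_2\to\infty$. Apply (T1) to the coordinate of $Z_t$ with the largest $L^2$ norm. This gives $|Z_t|\to\infty$ in probability, and hence $|Y_t|\to\infty$ in probability. In the $C^1$ case the same conclusion follows from $\|\tilde Y_t-y^\eta_t\|_2\le C$. Since $\pi_\eta$ is tight, $d_\varepsilon(t,x)\to1$.

(ii) Tightness follows from Lemma 7. Pass to a subsequence with $\mathrm{Law}(Y_t)\Rightarrow\sigma$. For fixed $T>0$, monotonicity and Lemma 5 give
$$\limsup d_\varepsilon(t+s,x)\le\lim d_\varepsilon(t+T,x)=\|\sigma\hat P_T-\pi\|_{TV}.$$
Let $T\to\infty$ and use (6). ∎

## 6. Exponential polynomials

In this section the coefficients are smooth and $x\in\mathcal B$ is fixed.

An *exponential polynomial* is a finite sum $\mathcal E(t)=\sum_\mu p_\mu(t)e^{-\mu t}$, with distinct $\mu\in\mathbb C$ and polynomials $p_\mu$. Fix the set of exponents and a bound on the degrees. Then
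$$\sup_{0\le s\le1}|\mathcal E(t+s)|\asymp\max_{\mu,\ i\ge0}\ e^{-t\operatorname{Re}\mu}\,|\partial_t^ip_\mu(t)|, \tag{12}$$
with constants independent of $t$ and of the coefficients. Indeed, both sides are norms of the function $s\mapsto\mathcal E(t+s)$, which lies in a fixed finite-dimensional space.

For smooth $f$, let $\Lambda_k(t)f$ be the expectation of the coefficient of $\eta^k$ in $f(\sum_j\eta^j\xi_j(t))$. In particular, $\Lambda_0(t)f=f(\varphi_tx)$. Put $\Lambda_k=0$ for $k<0$.

**Lemma 11.** *For every polynomial $f$ and all $k,N$, the function $\Lambda_k(t)f$ equals an exponential polynomial plus $O(e^{-Nt})$.*

*Proof.* We use Carleman linearisation. By Lemma 7,
$$\Lambda_k(t)f=\sum_{|\alpha|\le k}c_{k,\alpha}(t)\,\partial^\alpha f(\varphi_t)$$
with bounded $c_{k,\alpha}$.

Near $\varphi_t$, the generator of $\tilde X$ is $V_0+\eta^2\Delta$, where $\Delta=\frac12\sum_{i\ge1}V_i^2$. Comparing powers of $\eta$ in Itô's formula gives
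$$\tfrac d{dt}\Lambda_k(t)f=\Lambda_k(t)(V_0f)+\Lambda_{k-2}(t)(\Delta f)$$
for compactly supported smooth $f$. By locality, it holds for all smooth $f$.

Fix $k_0$ and a large $n$. Let $\mathbf m(t)$ be the vector of all $\Lambda_k(t)f$ with $k\le k_0$ and $f$ a monomial of ordinary degree less than $n$. Replace $V_0f$ and $\Delta f$ by their Taylor polynomials of degree less than $n$. By (7),
$$\dot{\mathbf m}=M\mathbf m+\mathbf e(t),\qquad \mathbf e(t)=O(e^{-N't}),\qquad N'=(n-k_0)\gamma,$$
where $M$ is a constant matrix independent of $x$.

Let $\Pi$ be the spectral projection of $M$ for the eigenvalues with real part greater than $-N'$. Variation of constants gives, for every $N<N'$,
$$\mathbf m(t)=e^{tM}\mathbf m_\infty+O(e^{-Nt}),\qquad \mathbf m_\infty=\mathbf m(0)+\int_0^\infty e^{-sM}\Pi\,\mathbf e(s)\,ds. \tag{13}$$
Since $n$ is arbitrary, the lemma follows. ∎

For $k_0=0$, the matrix $M$ is block triangular with respect to the degree, and its eigenvalues are sums of eigenvalues of $A$. So if $A$ has real spectrum, the expansion of $\varphi_tx$ has only real exponents.

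**Lemma 12.** *The asymptotics (4) holds for every $x\in\mathcal B\setminus\{0\}$. For almost every such $x$, $\theta(x)=\theta_0$.*

*Proof.* Let $q=2\,r!$ and $H(x)=\sum_jx_j^{q/w_j}$. Then $H\asymp\rho^q$. The function $V_0H$ has order at least $q$, so $|V_0H|\le CH$ on bounded sets.

Hence $h(t)=H(\varphi_tx)$ satisfies $h(t)\ge ce^{-Ct}$ and $h(t)\asymp\sup_{[t,t+1]}h$. Apply Lemma 11 with $N>C$, and then (12). This gives $h(t)\asymp t^ke^{-at}$ for some real $a$ and some integer $k\ge0$. Together with Lemma 9, this proves (4).

For the second assertion, use (13) with $k_0=0$ and $n\ge2$ large, and let $x$ vary near $0$. Now $\mathbf e(t)$ is a fixed smooth function, vanishing to ordinary order $n$ at $0$, evaluated at $\varphi_tx$. By (7), its derivative in $x$ is $O(e^{-n\gamma t})$. This derivative vanishes at $x=0$.

Thus $\mathbf m_\infty$ is $C^1$ in $x$, and $e^{tM}\mathbf m_\infty$ and $\mathbf m(t)$ have the same derivative at $x=0$. Taking the monomials of degree one,
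$$\varphi_tx=\sum_\mu p_\mu(t,x)e^{-\mu t}+O(e^{-Nt}),\qquad \sum_\mu D_xp_\mu(t,0)e^{-\mu t}=e^{tA},$$
where $p_\mu$ is $C^1$ in $x$.

Choose $l$ with $\lambda_l=l\theta_0$, and take $N>\lambda_l$. Let $\mu$ be an eigenvalue of $-A_l$ with real part $\lambda_l$. The $(l,l)$ block of $e^{tA}$ is $e^{tA_l}$. So the $(l,l)$ block of $D_xp_\mu(0,0)$ is a nonzero spectral projection of $A_l$. By the implicit function theorem, near $0$ the set $\{x:p_\mu^{(l)}(0,x)=0\}$ lies in a $C^1$ hypersurface.

If $\theta(x)>\theta_0$, then $(\varphi_tx)^{(l)}=o(e^{-\lambda_lt})$, and (12) forces $p^{(l)}_\mu(\cdot,x)=0$. So $\{\theta>\theta_0\}$ is Lebesgue-null near $0$. It is null in all of $\mathcal B$, because $\theta(\varphi_tx)=\theta(x)$ and each $\varphi_t$ is a diffeomorphism of $\mathcal B$ onto its image. ∎

## 7. Proofs of the theorems

### Theorem 1(a)

Fix $x\in\mathcal B\setminus\{0\}$ and write $R_\eta(t)=R_\eta(t,x)$.

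We have $R_\eta(t)\ge|\varphi_tx|/\eta-C$ and $|\varphi_tx|\ge|x|e^{-Ct}$. So there is $c>0$ such that $R_\eta(t)\to\infty$ uniformly for $t\le2cL$. By Lemma 9, there is $C_0$ such that $R_\eta(t)$ is bounded for $t\ge C_0L$.

By (8), uniformly in $t$,
$$R_\eta(t)^2=\sum_j\sum_{k<2w_j}\eta^{k-2w_j}\Lambda_k(t)[x_j^2]+O(1).$$
Apply Lemma 11 with $N=2r/c$. For $t\ge cL$ we get
$$R_\eta(t)^2=\sum_\mu e^{-\mu t}\sum_{a=1}^{2r}\eta^{-a}p_{a,\mu}(t)+O(1), \tag{14}$$
with finitely many $\mu$ and polynomials $p_{a,\mu}$ independent of $\eta$.

Discard each $\mu$ for which all $p_{a,\mu}$ vanish. For the others, let $a_\mu$ be the largest $a$ with $p_{a,\mu}\ne0$, and let $n_\mu$ be the degree of that polynomial. For $t\asymp L$ and small $\eta$,
$$\max_{i\ge0}\Big|\sum_a\eta^{-a}\partial_t^ip_{a,\mu}(t)\Big|\asymp\eta^{-a_\mu}L^{n_\mu}.$$

Take sequences $\eta\to0$ and $t\in[cL,2C_0L]$. If $R_\eta(t)$ is bounded, then $Y_t$ is tight. By Lemma 5, so is $Y_{t+s}$ for any sequence $s\in[0,1]$. By Proposition 10, $\sup_{0\le s\le1}R_\eta(t+s)$ is then bounded. The converse is trivial. So (12) and (14) give
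$$R_\eta(t)\text{ is bounded}\iff\max_\mu\ \eta^{-a_\mu}L^{n_\mu}e^{-t\operatorname{Re}\mu}\text{ is bounded.} \tag{15}$$

Taking $t=cL$ shows that the set of exponents $\mu$ is nonempty. Taking $t=C_0L$ shows that all of them have positive real part. Thus the right side of (15) says that $t-T_\eta$ is bounded below, where
$$T_\eta=\max_\mu\frac{a_\mu L+n_\mu\log L}{\operatorname{Re}\mu}.$$
For all large $L$, the maximum is attained at the same $\mu$. Hence $T_\eta=t_\varepsilon+O(1)$, with $t_\varepsilon$ of the stated form, $\kappa>0$ and $\kappa'\ge0$.

Testing (15) at $t=2cL$ and $t=C_0L$ gives $2cL\le T_\eta\le C_0L+O(1)$ for small $\eta$. The criterion therefore extends to all sequences $0\le t\le1/\eta$:
$$Y_t\text{ is tight}\iff R_\eta(t)\text{ is bounded}\iff t-t_\varepsilon\text{ is bounded below.} \tag{16}$$

If $t-t_\varepsilon\to-\infty$, then (16), applied to subsequences, gives $R_\eta(t)\to\infty$. So $d_\varepsilon(t,x)\to1$ by Proposition 10(i). If $t-t_\varepsilon\to+\infty$, then $d_\varepsilon(t,x)\to0$ by Proposition 10(ii), applied at time $t_\varepsilon$. Since the sequences are arbitrary, this is cutoff with bounded window. ∎

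### Theorem 2(a) and (b)

Part (a) is contained in Proposition 10.

Let $x$ be regular, and write $\theta=\theta(x)$, $\beta=\beta(x)$. Put $g_t=(t+t_0)^\beta e^{-\theta t}$ with $t_0>\beta/\theta$. Lemma 8 applies with $K=\{x\}$, and $\rho(y_t^\eta)\asymp g_t/\eta$.

If $g_t/\eta$ is bounded, then so is $R_\eta(t)$, by (10). If $g_t/\eta\to\infty$, some block $l$ of $y_t^\eta$ has size at least $c(g_t/\eta)^l$. This dominates the error in (10), so $R_\eta(t)\to\infty$. Comparing with (16) gives $\kappa=1/(2\theta)$ and $\kappa'=\beta/\theta$. Therefore
$$g_{t_\varepsilon+s}/\eta\to\kappa^\beta e^{-\theta s}. \tag{17}$$

Let $t=t_\varepsilon+s$. By (17), $y_t^\eta$ is bounded. Suppose $y_t^\eta\to y$ along a sequence. The rescaled drifts converge to $\hat V_0$ in $C^1_{loc}$, so $y^\eta_{t-T}\to y_{-T}=\hat\varphi_{-T}y$ for each fixed $T\ge0$. Since $g_{t-T}\le e^{\theta T}g_t$, we get $\rho(y_{-T})\le Ce^{\theta T}$. Thus $y$ is slow.

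By (10) and a diagonal argument, every subsequence has a further subsequence along which $Y_{t-T}$ converges in law, to some $G_T$, for each integer $T\ge1$. By (10) and Fatou's lemma, the $G_T$ satisfy the hypothesis of Lemma 6 with $\vartheta=\theta$.

For each $T$, Lemma 5 gives
$$\mathrm{Law}(Y_t)\to\mathrm{Law}(G_T)\hat P_T\quad\text{in total variation.}$$
This limit cannot depend on $T$, so by Lemma 6 it equals $\nu_y$. With part (a), we obtain $d_\varepsilon(t,x)\to\|\nu_y-\pi\|_{TV}$.

Finally, suppose $A$ has real spectrum. Each ratio $(\varphi_tx)_j/(t^\beta e^{-\theta t})^{w_j}$ is bounded as $t\to\infty$. By Lemma 11 and the remark after it, the ratio is, up to $o(1)$, a finite sum of terms $ct^ae^{bt}$ with $a,b$ real. A bounded sum of this kind converges. By (17), $y^\eta_{t_\varepsilon+s}$ converges. ∎

### Theorem 1(b) and (c)

Lemma 9 and (16) give $\kappa(x)\le1/(2\vartheta)$ for every $\vartheta<\theta_0$. Hence $\kappa(x)\le1/(2\theta_0)=\max_l l/(2\lambda_l)$. By Lemma 12, almost every $x$ has $\theta(x)=\theta_0<\theta_*$. For these $x$, Theorem 2(b) gives equality. This proves (b).

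For (c), Lemma 9 and Proposition 10 show that both mixing times are $O(L)$, uniformly on $K$. Suppose their difference $\ell$ tends to infinity along sequences $\varepsilon\to0$ and $x\in K$.

Put $t=\tau_\varepsilon(x,1-\alpha)+1$. Then $d_\varepsilon(t,x)\le1-\alpha$, so $R_\eta(t,x)$ is bounded by Proposition 10(i). By Proposition 10(ii), $d_\varepsilon(t+\ell/2,x)\to0$. But eventually $t+\ell/2<\tau_\varepsilon(x,\alpha)$, a contradiction. ∎

### Theorem 2(c)

Let $t=t_\varepsilon+s$. By (16), we may pass to a subsequence along which $Y_{t-1}$, and hence $Z_{t-1}$, converges in law to some $\sigma$. By Lemma 5, both $\mathrm{Law}(Y_t)$ and $\mathrm{Law}(Z_{t-1})\hat P_1$ converge to $\sigma\hat P_1$ in total variation. In view of part (a), it remains to prove
$$\|\mathrm{Law}(Z_t)-\mathrm{Law}(Z_{t-1})\hat P_1\|_{TV}\to0. \tag{18}$$

Let $\Psi(y)$ be the solution of (2) at time $t$, started from $y$ at time $t-1$. By triangularity, $\Psi(y)$ is a polynomial in $y$. Its coefficients are fixed elements of a finite sum of chaoses of the Brownian increments on $[t-1,t]$.

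By tightness and the remark after Lemma 5, $Y_t-\Psi(Y_{t-1})\to0$ in probability. Hence
$$F:=Z_t-\Psi(Z_{t-1})\to0\quad\text{in probability.}$$
The coordinates of $F$ lie in a fixed $\mathcal P_q$, so $\|F\|_2\to0$ by (T1).

Condition on the noise up to time $t-1$. Then $Z_{t-1}$ is a constant. As a function of the remaining increments, $F$ has coordinates in $\mathcal P_q$, and its conditional $L^2$ norm tends to $0$ in probability.

On $\mathcal P_q$, the $L^2$ norm controls every $\mathbb D^{1,p}$ norm. The Malliavin matrix of each $\Psi(y)$ is a.s. invertible. Applying (T2) along convergent sequences of points $y$ therefore gives, for each $M$,
$$\lim_{a\to0}\ \sup\big\{\|\mathrm{Law}(\Psi(y)+G)-\mathrm{Law}(\Psi(y))\|_{TV}:\ |y|\le M,\ G\in\mathcal P_q^d,\ \|G\|_2\le a\big\}=0.$$
Apply this conditionally and average. Since $Z_{t-1}$ is tight, (18) follows. ∎

### Theorem 3

Take arbitrary sequences $\eta\to0$, $x\in K$ and $t\ge0$. After passing to a subsequence, one of three cases holds.

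1. *$t>1/\eta$.* Both terms tend to $0$, by (7), Lemma 9 and Proposition 10(ii).
2. *$t\le1/\eta$ and $|y_t^\eta|\to\infty$.* Both terms tend to $1$, by Lemma 7 and Proposition 10(i).
3. *$t\le1/\eta$ and $y_t^\eta\to y$.* Then $t\to\infty$, because $0\notin K$. For fixed $T$ we have $y^\eta_{t-T}\to e^{-TA}y$, and Lemma 7 gives $\|\tilde Y_{t-T}-y^\eta_{t-T}\|_p\le C_p$. The argument with Lemmas 5 and 6 in the proof of Theorem 2(b) applies unchanged. It gives
$$d_\varepsilon(t,x)\to\|\mathcal N(y,\Sigma)-\mathcal N(0,\Sigma)\|_{TV}=\operatorname{erf}\big(|\Sigma^{-1/2}y|/\sqrt8\big),$$
which is also the limit of the second term. ∎

## 8. Two examples

### Lorenz-96 with noise on two sites

Let $d\ge5$, take indices modulo $d$, and consider
$$dX_j=\big[(X_{j+1}-X_{j-2})X_{j-1}-X_j\big]dt+\sqrt\varepsilon\,\mathbf 1_{\{j=1,2\}}\,dB^j .$$
Here $A=-I$ and $\langle x,V_0(x)\rangle=-|x|^2$. So (A1) and (A2) hold, and $\mathcal B=\mathbb R^d$.

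With $F_1=F_2=1$, put $w_j=F_j$ for $j<d$ and $w_d=F_{d-1}+1$. We have $[[V_0,e_a],e_b]=\partial_a\partial_bV_0$, and
$$\partial_{j-2}\partial_{j-1}V_0=-e_j,\qquad \partial_1\partial_{d-1}V_0=e_d .$$
So each $e_j$ is, up to sign, a bracket of weight $w_j$.

Conversely, for these weights the $j$-th component of $V_0$ has order at least $w_j$. So the $j$-th component of a bracket of weight $l<w_j$ vanishes at $0$. Hence $E_l=\operatorname{span}\{e_j:w_j\le l\}$, and (H) holds with $r=F_{d-1}+1$.

All finite $\lambda_l$ equal $1$, so $\theta_0=1/r$. Since $|\varphi_tx|=e^{-t}|x|$, we have $\beta(x)=0$ whenever $\theta(x)=\theta_0$. So for almost every $x$ there is cutoff with bounded window, and a limit profile, at
$$t_\varepsilon=\frac{F_{d-1}+1}{2}\,\log\frac1\varepsilon .$$

### The regularity threshold is sharp

Let $a\ge1$ and
$$dX_1=-aX_1\,dt+\sqrt\varepsilon\,dB,\qquad dX_2=(-X_2+X_1^2)\,dt.$$
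The weights are $(1,2)$, with $\theta_0=1/2$ and $\theta_*=1$. Let $O$ be the stationary solution of $dO=-aO\,dt+dB$. By scaling, $\pi_\eta=\pi$ is the non-Gaussian law of
$$\Big(O_0,\ \int_{-\infty}^0e^uO_u^2\,du\Big).$$

Put $\psi(x)=x_2+x_1^2/(2a-1)$, so that $V_0\psi=-\psi$. Itô's formula gives, uniformly in $t$,
$$\psi(X_t)=e^{-t}\psi(x)+\frac{2x_1\sqrt\varepsilon}{2a-1}\,e^{-t}\int_0^te^{(1-a)s}dB_s+O_{L^2}(\varepsilon).$$
Now $Y_t$ is tight exactly when $(X_{1,t}/\sqrt\varepsilon,\ \psi(X_t)/\varepsilon)$ is tight. So (16) yields, for $x\neq0$:

| Starting point | Cutoff time |
|---|---|
| $\psi(x)\ne0$ | $\log\frac1\varepsilon$ |
| $\psi(x)=0$, $a>1$ | $\frac12\log\frac1\varepsilon$ |
| $\psi(x)=0$, $a=1$ | $\frac12\log\frac1\varepsilon+\frac12\log\log\frac1\varepsilon$ |

In the first row $x$ is regular. The profile is the distance between $\pi$ and its translate by $(0,\psi(x)e^{-s})$.

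In the other two rows $\theta(x)=a\ge\theta_*$ and $\beta(x)=0$. The deterministic orbit reaches $\{\rho\le\sqrt\varepsilon\}$ at time $\frac1{2a}\log\frac1\varepsilon+O(1)$. The cutoff comes later by an unbounded amount, because noise injected along the way excites the mode $\psi$. Thus the strict inequality $\theta(x)<\theta_*$ in Theorem 2(b) cannot be relaxed.
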